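\documentclass[11pt,letterpaper]{amsart}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}

\begin{document}
\title{A short proof of the positivity of lower order Q-curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Li and Xu: if a conformal metric on $\mr^n$, $n>2m\geq 4$, has positive Q-curvature of order $2m$ with a slow decay barrier, then its scalar curvature and its fourth order Q-curvature are positive. A Kelvin transform turns any given point into a critical point of the conformal factor, where both signs can be read off from the chain rule.
\end{abstract}
\maketitle

\section{Introduction}

Let $m,n$ be integers with $2\leq m<\frac n2$, let $u$ be a smooth positive function on $\mr^n$, and put $g=u^{\frac{4}{n-2m}}|dx|^2$. For $1\leq k\leq m$, the Q-curvature of $g$ of order $2k$ is
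\begin{equation}\label{def Q}
Q^{(2k)}_g=u^{-\frac{n+2k}{n-2m}}(-\Delta)^k\big(u^{\frac{n-2k}{n-2m}}\big).
\end{equation}
With this normalization the scalar curvature is $R_g=\frac{4(n-1)}{n-2}Q^{(2)}_g$. Following \cite{LX}, a \emph{slow decay barrier with rate $s$} for $Q_g^{(2m)}$ is a bound $Q^{(2m)}_g(x)\geq c_0|x|^s$, with $c_0>0$, valid for all large $|x|$.

This note gives a new proof of the main result of Li and Xu \cite{LX}.

\begin{theorem}\label{thm: main}
Let $2\leq m<\frac n2$. Assume that $Q^{(2m)}_g$ is positive and has a slow decay barrier with rate $s\in(-2m,0]$. Then $R_g>0$ and $Q^{(4)}_g>0$ on $\mr^n$.
\end{theorem}

Statements of this type go back to Gursky and Malchiodi \cite{GM} on closed manifolds and to Fazly, Wei and Xu \cite{FWX} on $\mr^n$, both for $m=2$. The critical dimension $n=2m$ was treated by Li, Wei and Xu \cite{LWX}. Li and Xu conjectured that all the intermediate Q-curvatures are positive. V\'etois and Zeitler \cite{VZ} showed that, for $m\geq4$, this is true for $Q^{(6)}_g$ when $n\leq 4m-6$ and false when $n$ is large. Both ranges were enlarged in \cite{LSZ}.

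The proof in \cite{LX} has two parts. First, as Ng\^o and Ye \cite{NY} had done for the Hardy--H\'enon equation, $u$ is shown to be a Riesz potential. This uses several growth estimates and a Liouville theorem for polyharmonic functions. Second, a long computation expresses $Q^{(4)}_g$ through double and triple integrals. These are compared by means of two fourfold integrals of squares, and three ranges of $n$ are treated separately. The shortest ending we know of is due to Liu, Lyu, Sun and Zhang \cite{LLSZ}. It removes the case distinction and gives $Q_g^{(4)}\geq c\,(Q^{(2)}_g)^2$, but it relies on the formula for $Q^{(4)}_g$ and on one of the fourfold integrals of \cite{LX}.

Our proof needs no multiple integrals. The difficulty in applying $\Delta^2$ to a power of $u$ comes from the terms containing $\nabla u$. A Kelvin transform preserves both the curvatures and the class of Riesz potentials, and its center can be chosen so that the gradient vanishes at the point under study. What remains of $Q^{(4)}_g$ is a sum of three non-negative terms, see \eqref{Q4}. We also obtain the integral representation from a single inequality. As a by-product, the argument gives the best constant in the estimate of \cite{LLSZ} for $n>2m$.

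The tools are classical. Testing against a truncated fundamental solution is the usual route to representation formulas \cite{CDM}, \cite{NY}. Combining a power of a cut-off with H\"older's inequality is the test function method of \cite{MP}, which is also used in \cite{LX}. We merely do these two things at once. Removing first order terms by a conformal change, or by a choice of origin, is familiar from \cite{LP} and \cite{GNN}. To our knowledge it has not been applied to Theorem \ref{thm: main} before.

Section \ref{section2} contains the integral representation, Section \ref{section3} the reduction to a critical point, and Section \ref{section4} the proof of the theorem.

\section{Integral representation}\label{section2}

From now on the hypotheses of Theorem \ref{thm: main} are in force. They are unaffected by translations, apart from the value of $c_0$. We write
$$a=n-2m,\qquad p=\frac{n+2m}{n-2m},\qquad f=(-\Delta)^mu=Q^{(2m)}_gu^p>0.$$
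Let $\Gamma(x)=\gamma|x|^{-a}$, with $\gamma=\gamma(n,m)>0$, be the fundamental solution of $(-\Delta)^m$.

\begin{lemma}\label{lem: representation}
We have $u=\Gamma*f$ at every point of $\mr^n$.
\end{lemma}

\begin{proof}
By translation it is enough to consider the origin. Fix a smooth, radially non-increasing function $\eta$ with $\eta=1$ on $B_1$ and $\eta=0$ outside $B_2$, and let $\eta_R(y)=\eta(y/R)$. Below, $R$ is large and $C$ is independent of $R$. By the Leibniz rule,
$$(-\Delta)^m(\eta_R^n\Gamma)=\delta_0+e_R,\qquad |e_R|\leq CR^{-n}\eta_R^{n-2m},$$
where $e_R$ is supported in the annulus $A_R=\{R\leq|y|\leq2R\}$. Pairing with $u$ gives
\begin{equation}\label{test}
\int_{\mr^n}\eta_R^n\Gamma f\,\ud y=u(0)+E_R,\qquad E_R:=\int_{A_R}e_Ru\,\ud y.
\end{equation}
On $A_R$ the barrier yields $u^p\leq CR^{-s}f\leq CR^{n-2m-s}\Gamma f$. Also $(n-2m)p\geq n$. Hence, by H\"older's inequality and \eqref{test},
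\begin{align*}
|E_R|^p&\leq CR^{-n}\int_{A_R}\eta_R^nu^p\,\ud y\\
&\leq CR^{-2m-s}\int_{\mr^n}\eta_R^n\Gamma f\,\ud y\leq CR^{-2m-s}\big(u(0)+|E_R|\big).
\end{align*}
Since $|E_R|\leq 1+|E_R|^p$ and $2m+s>0$, this forces $E_R\to0$ as $R\to\infty$. The lemma follows from \eqref{test} by monotone convergence.
\end{proof}

\section{Preparations}\label{section3}

Let $x^*=x/|x|^2$. We use the classical Kelvin identity (see, e.g., \cite{GGS}): for smooth $w$ and $x\neq0$,
\begin{equation}\label{Kelvin}
\Delta^k\big(|x|^{2k-n}w(x^*)\big)=|x|^{-n-2k}(\Delta^kw)(x^*).
\end{equation}
(To verify it, note that it is enough to test polynomials, hence functions $w=r^\lambda Y$ with $Y$ a spherical harmonic of degree $l$. For these, $\Delta^kw=c(\lambda)r^{\lambda-2k}Y$ with $c(\lambda)=\prod_{i=0}^{k-1}(\lambda-2i-l)(\lambda-2i+l+n-2)$, and \eqref{Kelvin} is the symmetry $c(2k-n-\lambda)=c(\lambda)$.)

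The next lemma is the main point of the proof.

\begin{lemma}\label{lem: critical point}
For each $x_0\in\mr^n$ there are a point $z$ and a potential $v=\Gamma*h$, with $h>0$ almost everywhere and $h,v$ smooth near $z$, such that $\nabla v(z)=0$ and
\begin{equation}\label{Q at z}
Q^{(2k)}_g(x_0)=v(z)^{-\frac{n+2k}{a}}(-\Delta)^k\big(v^{\frac{n-2k}{a}}\big)(z),\qquad k=1,2.
\end{equation}
\end{lemma}

\begin{proof}
If $\nabla u(x_0)=0$, take $z=x_0$, $v=u$ and $h=f$. Otherwise, move the origin so that
$$x_0=-\frac{a\,u(x_0)}{|\nabla u(x_0)|^2}\,\nabla u(x_0).$$
Then $a\,x/|x|^2+\nabla u/u$ vanishes at $x_0$, that is, $x_0$ is a critical point of $|x|^au(x)$. Set
$$v(x)=|x|^{-a}u(x^*),\qquad z=x_0^*.$$
Since $v(x^*)=|x|^au(x)$, we have $\nabla v(z)=0$. Formula \eqref{Q at z} follows from \eqref{def Q} and \eqref{Kelvin} with $w=u^{\frac{n-2k}{a}}$. Finally, Lemma \ref{lem: representation}, the identity $|x|\,|x^*-y|=|y|\,|x-y^*|$ and the substitution $y\mapsto y^*$ give
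$$v(x)=\int_{\mr^n}\Gamma(x-y^*)|y|^{-a}f(y)\,\ud y=\int_{\mr^n}\Gamma(x-y)|y|^{-n-2m}f(y^*)\,\ud y.$$
So we may take $h(y)=|y|^{-n-2m}f(y^*)$.
\end{proof}

\begin{lemma}\label{lem: signs}
For $v$, $h$ and $z$ as in Lemma \ref{lem: critical point},
$$-\Delta v(z)=2a(m-1)\int_{\mr^n}\frac{\Gamma(z-y)h(y)}{|z-y|^2}\,\ud y>0,$$
and, if $m\geq3$,
$$\Delta^2v(z)=4a(a+2)(m-1)(m-2)\int_{\mr^n}\frac{\Gamma(z-y)h(y)}{|z-y|^4}\,\ud y>0.$$
\end{lemma}

\begin{proof}
Near $z$, derivatives of $v$ of order $j<2m$ may be taken under the integral sign. Indeed, on a small ball $B_r(z)$ the density $h$ is bounded, and $\nabla^j\Gamma$ is locally integrable because $a+j<n$. For $y\notin B_r(z)$ and $x\in B_{r/2}(z)$ we have $|\nabla^j\Gamma(x-y)|\leq C\,\Gamma(z-y)$, and $\Gamma(z-\cdot)h$ is integrable because $v(z)<\infty$. It remains to use $\Delta|x|^{-b}=b(b+2-n)|x|^{-b-2}$ with $b=a$ and $b=a+2$.
\end{proof}

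\section{Proof of the theorem}\label{section4}

Fix $x_0$ and take $v$ and $z$ from Lemma \ref{lem: critical point}. For any real $t$, near $z$,
\begin{equation}\label{chain}
\Delta v^t=tv^{t-1}\Delta v+t(t-1)v^{t-2}|\nabla v|^2.
\end{equation}
In the rest of the proof, $v$ and its derivatives are evaluated at $z$, where $\nabla v=0$.

\medskip
{\bf Step 1.} Take $t=\frac{n-2}{a}$. By \eqref{Q at z}, \eqref{chain} and Lemma \ref{lem: signs},
\begin{equation}\label{Q2}
Q^{(2)}_g(x_0)=\frac{n-2}{a}\,v^{-1-\frac4a}(-\Delta v)>0.
\end{equation}
Thus $R_g(x_0)>0$.

\medskip
{\bf Step 2.} For $m=2$ the positivity of $Q^{(4)}_g$ is a hypothesis, so let $m\geq3$. Take $t=\frac{n-4}{a}$ and note that $t>1$. Because $\nabla v(z)=0$,
\begin{align*}
\Delta(v^{t-1}\Delta v)&=v^{t-1}\Delta^2v+(t-1)v^{t-2}(\Delta v)^2,\\
\Delta(v^{t-2}|\nabla v|^2)&=2v^{t-2}|\nabla^2v|^2.
\end{align*}
Applying $\Delta$ to \eqref{chain} and using \eqref{Q at z}, we get
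\begin{equation}\label{Q4}
Q^{(4)}_g(x_0)=t\,v^{-2-\frac8a}\Big(v\Delta^2v+(t-1)(\Delta v)^2+2(t-1)|\nabla^2v|^2\Big).
\end{equation}
The first term in the bracket is positive by Lemma \ref{lem: signs}, and the other two are non-negative. This proves Theorem \ref{thm: main}. \qed

\begin{remark}
For $m\geq3$ the same formulas give a sharp inequality. By Lemma \ref{lem: signs} and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
v\Delta^2v\geq\frac{(a+2)(m-2)}{a(m-1)}(\Delta v)^2,\qquad|\nabla^2v|^2\geq\frac1n(\Delta v)^2.
\end{equation}
Since $t-1=\frac{2(m-2)}{a}$ in \eqref{Q4}, comparison with \eqref{Q2} yields
$$Q^{(4)}_g\geq\frac{(n-4)(m-2)}{(n-2)^2}\Big(\frac{n}{m-1}+\frac4n\Big)\big(Q^{(2)}_g\big)^2.$$
In the normalization \eqref{def Q}, the case $n>2m$ of \cite[Theorem 1.1]{LLSZ} is this inequality with $\frac{n}{m-1}+\frac4n$ decreased by $\frac{(n-2m+2)^2}{n(m-1)^2}$.

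To see that the constant is optimal, let $f_j\geq0$ be smooth radial functions of integral one whose supports shrink to the unit sphere. Put $U=(1+|x|^2)^{-a/2}$ and $u_j=\Gamma*f_j+U/j$. Since $(-\Delta)^mU$ is a positive multiple of $U^p$ and $u_j\leq C_jU$, the metric $u_j^{4/a}|dx|^2$ satisfies the hypotheses of Theorem \ref{thm: main} with $s=0$. The origin is a critical point of $u_j$. There, with $v=u_j$, the second inequality in \eqref{CS} is an equality, and the ratio of the two sides of the first tends to $1$ as $j\to\infty$.
\end{remark}

\end{document}
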